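\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{The inducibility of logarithmic blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A blow-up of a graph $H$ has an independent set, called a part, in place of each vertex of $H$, and a complete bipartite graph in place of each edge.

Let $H$ have $k$ vertices, and let $F$ be a blow-up of $H$ whose parts all have size at least $\ln k+O(\ln\ln k)$. We prove that for $n\ge |V(F)|^3$, every $n$-vertex graph with the most induced copies of $F$ is a blow-up of $H$. The ratios between the parts of $F$ are arbitrary, and the leading term $\ln k$ is best possible. The theorems of Hatami, Hirst and Norine and of Chen and Liu require equal parts whose size is an unspecified function of $H$.
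\end{abstract}

\maketitle

\noindent{\sc Keywords:} inducibility; blow-up; Poisson process; containers

\section{Introduction}

How large must the parts of a blow-up $F$ be before the best way to produce induced copies of $F$ is to blow it up further? In this paper we answer this question up to a lower order term, for the worst base graph of each given order.

Let $I(F,G)$ be the number of vertex sets of $G$ that induce a copy of $F$. Call $G$ \emph{extremal} for $F$ if it maximizes $I(F,G)$ among graphs of its order. The \emph{inducibility} $i(F)$, introduced by Pippenger and Golumbic~\cite{PG}, is the limit of $I(F,G)/\binom{n}{|V(F)|}$ over extremal graphs $G$ of order $n\to\infty$. For a graph $H$ and a vector $\bm$ of positive integers indexed by $V(H)$, the \emph{blow-up} $H^{(\bm)}$ has an independent part of size $m_v$ for each vertex $v$. Two parts are completely joined if the corresponding vertices are adjacent, and there are no other edges. We write $H^{(h)}$ when every part has size $h$.

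The question is well understood for complete graphs. Refining a result of Brown and Sidorenko~\cite{BS}, Bollob\'as, Egawa, Harris and Jin~\cite{BEHJ} proved that large extremal graphs for $K_k^{(h)}$ are blow-ups of $K_k$ when $h>1+\ln k$, and that this fails when $h\le\ln k$. Liu, Ma and Zhu~\cite{LMZ} recently found the large extremal graphs for all complete multipartite graphs with nearly equal parts. In this case symmetrization reduces the problem to complete multipartite host graphs, but that reduction does not apply to a general $H$.

For general $H$, Hatami, Hirst and Norine~\cite{HHN} proved that blow-ups of $H$ attain $i(H^{(h)})$ once $h\ge h_0(H)$. Chen and Liu~\cite{CL} made this exact: if $h$ is large in terms of $H$, then every sufficiently large extremal graph for $H^{(h)}$ is a blow-up of $H$. This settled a question from~\cite{BEHJ}. Neither theorem specifies how large $h$ has to be. Moreover, since $H$ is fixed first, both require the parts to be large in terms of the ratios between them.

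Our main result, Theorem~\ref{thm:main}, gives the exact conclusion for every $k$-vertex graph $H$ as soon as all parts have size at least $\ln k+O(\ln\ln k)$. Thus, to first order, no graph needs larger parts than $K_k$ does. There is no condition on the ratios, so some parts may have logarithmic size while others are arbitrarily large. The order of the host graph need only be cubic in that of $F$.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\be_i$ for the $i$-th unit vector. The adjacency matrix of $G$ is $A_G$; its diagonal is zero. Vertices with equal neighborhoods are \emph{twins}. Every graph $F$ with $k$ twin classes has the form $H^{(\bm)}$, where $H$ is a graph on $[k]$ that is \emph{twin-free}, meaning that the rows of $A_H$ are distinct. Given such a representation, put $N:=|V(F)|$ and
\[
\cO:=\{\br\in\mathbb{Z}_{\ge0}^k: H^{(\br)}\cong F\},
\]
where empty parts are allowed in $H^{(\br)}$. Comparing twin classes shows that $\cO$ is the orbit of $\bm$ under $\Aut(H)$.

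For a probability measure $\nu$ on $V(G)$, let $s(F;G^\nu)$ be the probability that a map $V(F)\to V(G)$, with values drawn independently from $\nu$, preserves both adjacency and non-adjacency. We omit $\nu$ when it is uniform. This is the strong homomorphism density of~\cite{HHN}.

\subsection{Poisson samples}
For $a\ge0$ let $q_a(j):=e^{-a}a^j/j!$, with $q_0(0)=1$ and $q_a(j)=0$ for $j<0$. Define
\[
\Phi(\ba):=\sum_{\br\in\cO}\prod_{i=1}^k q_{a_i}(r_i),
\qquad
\Phi^*:=\max_{\ba\in[0,\infty)^k}\Phi(\ba).
\]
The function $\Phi$ is $e^{-\sum a_i}$ times a homogeneous polynomial of degree $N$. Hence the maximum exists and is attained at a point with $\sum a_i=N$.

Let $V$ be a set of $n$ vertices. Give $\Omega:=[0,N)$ the Lebesgue measure $\mu$, and divide it into $n$ half-open intervals of length $\theta:=N/n$, called \emph{cells}, one for each vertex. A graph $G$ on $V$ defines a graph on $\Omega$, also denoted by $G$, in which two points are adjacent when their cells are. A subset of $V$ is identified with the union of its cells. The only exception is a vertex used as a \emph{root}, which stands for a single point of its cell.

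Let $P_p$ be a Poisson process on $\Omega$ with intensity measure $p\mu$, viewed as a random finite set, and let $P:=P_1$. For a finite set $Y\subseteq\Omega$ of roots, put
\[
f_G(Y):=\Pr\big[G[P\cup Y]\cong F\big].
\]
All sets and functions below are Borel, and we do not mention this again.

\subsection{Probabilistic tools}
For a function $\varphi$ of finite subsets of $\Omega$, write
\[
\int\varphi(Z)\,dZ:=\varphi(\emptyset)+\sum_{r\ge1}\frac1{r!}\int_{\Omega^r}\varphi(\{z_1,\dots,z_r\})\,d\mu^r.
\]
The \emph{Mecke equation}~\cite[Theorem~4.4]{LP} gives, for $\varphi\ge0$,
\begin{equation}\label{eq:mecke}
\Ex\sum_{Z\subseteq P_p}\varphi(Z,P_p\setminus Z)=\int p^{|Z|}\,\Ex\,\varphi(Z,P_p)\,dZ .
\end{equation}
The \emph{Harris inequality}~\cite[Theorem~20.4]{LP} states that $\Ex[\varphi\psi]\ge\Ex\varphi\cdot\Ex\psi$ for bounded decreasing functions $\varphi,\psi$ of a Poisson process.

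We also use Janson's form of \emph{Suen's inequality}~\cite[Theorem~2]{Janson}. Let $(I_\alpha)$ be finitely many indicator variables. Suppose that a graph $\sim$ on the indices has the property that disjoint index sets with no edge between them give independent families. Put $\lambda:=\sum_\alpha\Ex I_\alpha$, $\delta:=\max_\alpha\sum_{\beta\sim\alpha}\Ex I_\beta$ and $\Delta:=\sum_{\{\alpha,\beta\}:\alpha\sim\beta}\Ex[I_\alpha I_\beta]$. Then
\begin{equation}\label{eq:suen}
\Pr[I_\alpha=0\text{ for all }\alpha]\le\exp(-\lambda+\Delta e^{2\delta}).
\end{equation}

\section{Main Results}

The first theorem describes the extremal graphs. The second records the consequences for densities.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $F$ be a graph with $k$ twin classes, each of size at least
\[
\ln k+C_0\ln\ln(3k).
\]
Then every extremal graph for $F$ on at least $|V(F)|^3$ vertices is a blow-up of $F$.
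\end{thm}

\begin{thm}\label{thm:density}
Let $H$ be any graph on $[k]$, and let $F=H^{(\bm)}$, where $m_i\ge\ln k+C_0\ln\ln(3k)$ for all $i$. Then there is a probability measure $\nu$ on $V(H)$ with full support such that
\[
s(F;H^\nu)=\sup_G s(F;G),
\]
the supremum being over all finite graphs. If in addition $H$ is twin-free and $\bm$ is $\Aut(H)$-invariant, then, with $N=\sum m_i$,
\[
i(F)=\frac{N!}{N^N}\prod_{i=1}^k\frac{m_i^{m_i}}{m_i!}.
\]
\end{thm}

In particular, the main theorems of~\cite{HHN} and~\cite{CL} hold for every $k$-vertex graph $H$ with $h_0=\lceil\ln k+C_0\ln\ln(3k)\rceil$.

The example from~\cite{BS,BEHJ} shows that the term $\ln k$ is optimal in both theorems. Let $F=K_k^{(h)}$ with $k\ge2$ and $h\le\ln(k+1)$. The limiting density of $F$ in balanced complete $(k+1)$-partite graphs exceeds the best limiting density in complete $k$-partite graphs by the factor $(k+1)(1+1/k)^{-kh}>(k+1)e^{-h}\ge1$.

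\section{Technical lemmas}

In this section and the next, $F=H^{(\bm)}$ with $H$ twin-free on $[k]$, and $h$ is an integer, larger than a suitable absolute constant, such that
\begin{equation}\label{eq:standing}
\min_i m_i\ge h\qquad\text{and}\qquad k\le h^{-601}e^h.
\end{equation}
Implied constants are absolute, and $o(1)$ denotes a quantity bounded in absolute value by a function of $h$ alone that tends to zero. We fix
\[
d:=25,\quad R:=4d=100,\quad \gamma:=10^{-4},\quad
\tau:=\frac{500\ln h}{h},\quad p:=1-\tau,\quad \eta:=h^{600}e^{-h}.
\]
Thus $k\eta\le1/h$ and $p\ge e^{-2\tau}\ge1/2$.

We compare sums over $\cO$ with $\Phi^*$ one coordinate at a time. For a nonnegative function $u$ on the integers $j\ge h$, let $\|u\|$ be the infimum of $\sum_l c_l$ over countable families of numbers $c_l,\alpha_l\ge0$ such that $u(j)\le\sum_l c_lq_{\alpha_l}(j)$ for all $j\ge h$. Every coordinate of every $\br\in\cO$ is at least $h$, so expanding the product gives
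\begin{equation}\label{eq:tensor}
\sum_{\br\in\cO}\prod_{i=1}^k u_i(r_i)\le\Phi^*\prod_{i=1}^k\|u_i\|.
\end{equation}
Stirling's formula gives $q_j(j)\ge1/(3\sqrt j)$, and therefore
\begin{equation}\label{eq:crude}
\|u\|\le\sum_{j\ge h}3\sqrt j\,u(j).
\end{equation}

\begin{lem}\label{lem:poisson}
Let $a\ge0$ and let $j$ be an integer.
\begin{itemize}
\item[{\bf (a)}] If $a>0$ and $\sigma\ge0$ is an integer, then $q_a(j-\sigma)\le(1+\sigma/a)\,q_{a+\sigma}(j)$.
\item[{\bf (b)}] If $j\le a/2+c$, then $q_a(j)\le2^ce^{-0.15a}q_{a/2}(j)$.
\item[{\bf (c)}] If $a\le h\le j$, then $q_a(j)\le e^{-(h-a)^2/(2h)}q_h(j)$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\ell:=\ln(1+1/a)\ge1/(a+1)$. For $j\ge1$,
\[
\frac{q_a(j-1)}{q_{a+1}(j)}=\frac ea\,je^{-j\ell}\le\frac1{a\ell}\le\frac{a+1}a .
\]
Applying this $\sigma$ times proves {\bf (a)}. Part {\bf (b)} follows from $q_a(j)=2^je^{-a/2}q_{a/2}(j)$ and $(1-\ln2)/2>0.15$. In {\bf (c)}, the ratio $q_a(j)/q_h(j)$ is at most $(a/h)^he^{h-a}$, and we use $1-x\le e^{-x-x^2/2}$ with $x=1-a/h$.
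\end{proof}

The next lemma compares the contributions of one twin class to samples of intensities $1$ and $p$. For $a\ge0$ and an integer $s\ge0$, define
\[
z(a,s):=p^{R+s}\sum_{t\ge0}q_{pa}(t)\binom{t+R+s}{R}^{-1}.
\]
Let $\chi_a(t)$ be $1$ if $t<a/2+1$, and $0$ otherwise.

\begin{lem}\label{lem:oneclass}
Let $a\ge0$ and $0\le\xi\le a/10$, and let $s\ge0$ and $0\le y\le4$ be integers. For $j\ge h$ put
\[
u(j):=q_a(t)\binom{j-y}{R}^{-1}e^{\xi\chi_a(t)},\qquad\text{where }t=j-R-s-y .
\]
Then $\|u\|\le z(a,s)\exp\big(\eta+3\tau(s+y)+\xi/8\big)$.
\end{lem}
\begin{proof}
Write $\sigma:=s+y$ and $z:=z(a,s)$. As $p^{-s}\le e^{2\tau\sigma}$, it suffices to prove
\begin{equation}\label{eq:goal}
\|u\|\le p^{-s}z\exp(\eta+\tau\sigma+\xi/8).
\end{equation}

Suppose first that $a\le h/10$. Jensen's inequality and $\binom xR\le x^R$ give $p^{-s}z\ge(2(a+R+s))^{-R}$. Since $\binom{j-y}R\ge3\sqrt j$ for $j\ge h$, we get from \eqref{eq:crude} that
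\[
\|u\|\le\sum_{t\ge h-R-\sigma}q_a(t)e^{\xi\chi_a(t)}.
\]
If $\sigma\le h/4$, then every term has $t\ge h/2$ and $\chi_a(t)=0$. Using $\sum_t2^tq_a(t)=e^a$, we obtain
\[
\|u\|\le2^{-h/2}e^a\le e^{-h/5}\le h^{-R}\le p^{-s}z.
\]
If $\sigma>h/4$, then Lemma~\ref{lem:poisson}~{\bf (b)} gives $\|u\|\le1+2e^{\xi-0.15a}\le3$, while $a+R+s\le2\sigma$. Since $4\sigma>h$,
\[
\frac{\|u\|}{p^{-s}z}\le(4\sigma)^{R+1}\le\exp\Big(4(R+1)\sigma\frac{\ln h}h\Big)\le e^{\tau\sigma}.
\]
So \eqref{eq:goal} holds in both cases.

Now suppose that $a>h/10$, and put $M:=R!\,a^{-R}$. We use the identity $q_a(t)\binom{t+R}R^{-1}=Mq_a(t+R)$, valid for $t\ge0$. Together with $j-y\ge t+R$, the bound $e^\xi\le1+\xi e^\xi$ and Lemma~\ref{lem:poisson}~{\bf (b)}, it gives
\[
u(j)\le M\Big(q_a(j-\sigma)+\xi\,2^{R+1}e^{\xi-0.15a}q_{a/2}(j-\sigma)\Big).
\]
Here $2^{R+1}e^{\xi-0.15a}\le1/8$, so Lemma~\ref{lem:poisson}~{\bf (a)} yields
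\begin{equation}\label{eq:u}
\|u\|\le M(1+\xi/8)(1+2\sigma/a).
\end{equation}
The same identity with $pa$ in place of $a$ gives
\begin{equation}\label{eq:z}
p^{-s}z=M\sum_{r\ge R}q_{pa}(r)\binom rR\binom{r+s}R^{-1}.
\end{equation}
As $pa\ge h/20$, Lemma~\ref{lem:poisson}~{\bf (b)} shows that $\sum_{r\le h/40}q_{pa}(r)\le e^{-h/200}$.

Assume $\sigma\ge1$. For $r>h/40$ we have
\[
\binom{r+s}R\binom rR^{-1}\le\Big(1+\frac s{r-R+1}\Big)^R=e^{O(s/h)}.
\]
Thus \eqref{eq:u} and \eqref{eq:z} give $\|u\|\le p^{-s}z\exp(\xi/8+O(\sigma/h))$. This implies \eqref{eq:goal}, because $\tau h\to\infty$.

Finally, assume $\sigma=0$. Then $z=M(1-\beta)$, where $\beta:=\sum_{r<R}q_{pa}(r)\le e^{-h/200}$. If $a\ge h-1$, then, since $\beta$ decreases with $a$,
\[
\beta\le Rh^{R-1}e^{-p(h-1)}\le eR\,h^{599}e^{-h}\le\eta/2.
\]
So $M\le ze^\eta$, and \eqref{eq:goal} follows from \eqref{eq:u}. If $a<h-1$, then $\chi_a(j-R)=0$ for $j\ge h$, so $u(j)=Mq_a(j)$. Lemma~\ref{lem:poisson}~{\bf (c)} now gives $\|u\|\le Me^{-1/(2h)}\le z$.
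\end{proof}

The last lemma of this section concerns a graph of bounded degree. It shows that avoiding all edges costs a sample more than avoiding vertices of degree $d$.

\begin{lem}\label{lem:sparse}
Let $J$ be a graph on $V$, viewed as a graph on $\Omega$. Let $C\subseteq\Omega$ be the disjoint union of sets $C_1,\dots,C_k$ of measures $a_1,\dots,a_k$. Suppose that $\deg(x):=\mu(N_J(x)\cap C)\le6$ for all $x\in C$. Put $E_i:=\int_{C_i}\deg\,d\mu$ and $E:=\sum_iE_i$.
\begin{itemize}
\item[{\bf (a)}] Choose $t_i$ uniform points from $C_i$ for each $i$, all independently, where $t_i=0$ if $a_i=0$. The probability that they span no edge of $J$ is at most $\exp\big(-\gamma E+2\gamma\sum_iE_i\chi_{a_i}(t_i)\big)$.
\item[{\bf (b)}] With probability at least $e^{-\gamma E/4}$, all degrees in $J[P_p\cap C]$ are less than $d$.
\end{itemize}
\end{lem}
\begin{proof}
For {\bf (a)}, call $i$ \emph{full} if $\chi_{a_i}(t_i)=0$, and note that then $t_i\ge2$. Let $E_{ij}$ be the measure of the set of adjacent pairs in $C_i\times C_j$, and let $E'$ be the sum of $E_{ij}$ over ordered pairs of full indices. Then $E'\ge E-2\sum_iE_i\chi_{a_i}(t_i)$.

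Put $\kappa:=1/24$. For each full $i$, mark each of the $t_i$ points independently with probability $\kappa a_i/t_i\le 2\kappa$. For a pair $\alpha$ of sample points, let $I_\alpha$ indicate that both are marked and that they are adjacent. Let $\alpha\sim\beta$ when the two pairs share one point. In the notation of \eqref{eq:suen},
\[
\lambda=\frac{\kappa^2}2\sum_{i,j\text{ full}}E_{ij}\Big(1-\frac{\mathbf 1_{i=j}}{t_i}\Big)\ge\frac{\kappa^2E'}4 .
\]
Given the positions and marks of the two points of $\alpha$, each has in expectation at most $6\kappa$ marked neighbors among the other points. So the conditional expectation of $\sum_{\beta\sim\alpha}I_\beta$ is at most $1/2$. It follows that $\delta\le1/2$ and $\Delta\le\lambda/4$. By \eqref{eq:suen}, the probability in question is at most $e^{-\lambda+e\lambda/4}\le e^{-\lambda/4}\le e^{-\gamma E'}$.

For {\bf (b)}, let $0<\varepsilon<1$ and cut $C$ into finitely many pieces, each inside one cell and of measure at most $\varepsilon$. Consider the following increasing events. For each piece, take the event that it contains at least two points of $P_p$. For each piece and each set of $d$ pieces adjacent to it, take the event that all $d+1$ pieces meet $P_p$. If none of these events occurs, then all degrees are less than $d$. Each event has probability at most $\varepsilon$, and the probabilities sum to at most
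\[
\varepsilon N+\int_C\frac{\deg^d}{d!}\,d\mu\le\varepsilon N+\frac{6^{24}}{25!}E\le\varepsilon N+\frac{\gamma E}4 .
\]
By the Harris inequality, the probability that none occurs is at least $\exp\big(-(\varepsilon N+\gamma E/4)/(1-\varepsilon)\big)$. Let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

As in~\cite{HHN,CL}, we find the global structure of an extremal graph, then place each vertex in it, and finally exclude wrong pairs. The main difference lies in the first step. We cover the copies of $F$ by regions of $\Omega$ on which $G$ is nearly a blow-up of $H$. We then bound the total weight of these regions by showing that they describe mutually exclusive outcomes of the slightly thinner sample $P_p$. Although $k$ is nearly exponential in $h$, this loses only a factor $1+o(1)$.

Let $G$ be any graph on $V$. A \emph{core} is a set $T\subseteq\Omega$ with $G[T]\cong H^{(R)}$. Label the twin classes of each core as $T_1,\dots,T_k$ in accordance with $H$, using the lexicographically first such labeling of its points. Following the proof of~\cite[Lemma~5.1]{HHN}, we sort the points of $\Omega$ by their neighbors in $T$:
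\[
X_i(T):=\{x\in\Omega: A_G(x,v)=A_H(i,l)\text{ for all }l\in[k],\ v\in T_l\}.
\]
These sets are unions of cells, they are disjoint because $H$ is twin-free, and $T_i\subseteq X_i(T)$. Let $X(T)$ be their union. The \emph{conflict graph} $J_T$ joins $x\in X_i(T)$ to $x'\in X_j(T)$ when $A_G(x,x')\ne A_H(i,j)$. The points of $T$ are isolated in $J_T$.

We apply a version of the container algorithm of Kleitman and Winston~\cite{KW} to $J_T$. Its input is a finite set $U\subseteq X(T)$. Start with $Q=\emptyset$ and $D=X(T)$, and repeat the following step. Put
\[
D^+:=\{x\in D:\mu(N_{J_T}(x)\cap D)>6\}.
\]
If $U\cap D^+=\emptyset$, stop and return $Q$ and $C:=D\setminus D^+$. Otherwise add $x:=\min(U\cap D^+)$ to $Q$, and delete from $D$ both $N_{J_T}(x)$ and $D^+\cap[0,x]$. Each such step lowers $\mu(D)$ by more than $6$, so the algorithm stops.

\begin{lem}\label{lem:container}
Suppose that the algorithm returns $(Q,C)$ on input $U$.
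\begin{itemize}
\item[{\bf (a)}] If $U$ is independent in $J_T$, then $Q\subseteq U\subseteq Q\cup C$.
\item[{\bf (b)}] It returns $(Q,C)$ on every finite input $U'$ with $Q\subseteq U'\subseteq Q\cup C$.
\item[{\bf (c)}] No point of $Q$ has a $J_T$-neighbor in $Q\cup C$. Every $x\in C$ satisfies $\mu(N_{J_T}(x)\cap C)\le6$. Moreover $N-\mu(C)\ge6|Q|$.
\end{itemize}
\end{lem}
\begin{proof}
If $U$ is independent, then the only point of $U$ deleted in a step is the selected one, which gives {\bf (a)}. For {\bf (b)}, suppose that the two runs agree up to a step in which the run on $U$ selects $x$. Every point of $U'\cap D$ other than $x$ is selected later in that run or lies in $C$, and so survives this step. Hence $x=\min(U'\cap D^+)$. At the last step $U'\cap D\subseteq C$, so both runs stop. Part {\bf (c)} is immediate from the construction.
\end{proof}

Call $Q$ a \emph{fingerprint} of $T$ if it is returned on some input. By {\bf (b)}, the pair $(T,Q)$ determines $C$. To such a pair we attach
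\[
C_i:=C\cap X_i(T),\qquad a_i:=\mu(C_i),\qquad s_i:=|Q\cap X_i(T)|,\qquad b:=N-\mu(C),
\]
the numbers $E_i$ and $E$ of Lemma~\ref{lem:sparse} for $J=J_T$, and the weight
\[
w(T,Q):=e^{-pb-\gamma E/4}\prod_{i=1}^kz(a_i,s_i).
\]
Double integrals below are over all cores $T$ and their fingerprints $Q$.

\begin{lem}\label{lem:weight}
We have $\iint w(T,Q)\,dQ\,dT\le1$.
\end{lem}
\begin{proof}
Say that $(T,Q)$ \emph{fits} a finite set $S\subseteq\Omega$ if $T$ and $Q$ are disjoint subsets of $S$, the set $S':=S\setminus(T\cup Q)$ lies in $C$, and all degrees in $J_T[S']$ are less than $d$. We claim that
\begin{equation}\label{eq:fits}
\sum_{(T,Q)\text{ fits }S}\ \prod_{i=1}^k\binom{|S\cap X_i(T)|}R^{-1}\le1 .
\end{equation}
Suppose that $(T,Q)$ fits $S$. The sets $S\cap X_i(T)$ partition $S$ into parts of size at least $R$. The graph $G[S]$ differs from the blow-up of $H$ with these parts exactly in $J_T[S]$. The latter has maximum degree less than $d$, since the points of $T\cup Q$ are isolated in it. Hence two points of the same part have neighborhoods in $G[S]$ that differ in at most $2d-2$ points. For two points of different parts, the neighborhoods differ in at least $R-(2d-2)>2d$ points, because $H$ is twin-free. So the unordered partition is determined by $G[S]$. The core $T$ consists of $R$ points from each part, and by Lemma~\ref{lem:container}~{\bf (b)} we recover $Q$ by running the algorithm on $S\setminus T$. This proves \eqref{eq:fits}.

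Take $S=P_p$ in \eqref{eq:fits}, take expectations, and apply \eqref{eq:mecke} twice. The event $P_p\subseteq C$ has probability $e^{-pb}$ and is independent of $P_p\cap C$. Writing $\mathcal A$ for the event in Lemma~\ref{lem:sparse}~{\bf (b)}, we obtain
\[
1\ge\iint p^{kR+|Q|}e^{-pb}\,
\Ex\bigg[\mathbf 1_{\mathcal A}\prod_{i=1}^k\binom{|P_p\cap C_i|+R+s_i}R^{-1}\bigg]\,dQ\,dT .
\]
Both $\mathbf 1_{\mathcal A}$ and the product are decreasing functions of $P_p$, and the factors of the product are independent. By the Harris inequality and Lemma~\ref{lem:sparse}~{\bf (b)}, the integrand is at least $w(T,Q)$.
\end{proof}

We can now bound the rooted densities of $F$ in every graph, and describe the graphs that are nearly optimal.

\begin{lem}\label{lem:global}
Let $G$ be any graph on $V$.
\begin{itemize}
\item[{\bf (a)}] If $Y\subseteq\Omega$ and $|Y|\le4$, then $f_G(Y)\le2\Phi^*$.
\item[{\bf (b)}] If $f_G(\emptyset)\ge(1-1/h)\Phi^*$, then there is a partition $V=V_0\cup V_1\cup\dots\cup V_k$ for which the set
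\[
L:=\bigcup_{i,j\in[k]}\{(x,x')\in V_i\times V_j:A_G(x,x')\ne A_H(i,j)\}
\]
satisfies $\mu(V_0)+\mu^2(L)=o(1)$ and $\mu(\{x':(x,x')\in L\})\le6$ for every $x$.
\end{itemize}
\end{lem}
\begin{proof}
Almost surely $P\cap Y=\emptyset$. Suppose that $G[P\cup Y]\cong F$, and form a core $T$ by choosing $R$ points of $P$ from each twin class. The twin classes are then the sets $(P\cup Y)\cap X_i(T)$, and their sizes form a vector $\br\in\cO$. With $y_i:=|Y\cap X_i(T)|$, the number of choices for $T$ is $\prod_i\binom{r_i-y_i}R$. The set $P\setminus T$ is independent in $J_T$, so Lemma~\ref{lem:container}~{\bf (a)} gives a fingerprint $Q\subseteq P\setminus T$ with $P\setminus(T\cup Q)\subseteq C$. This last set has $t_i:=r_i-R-s_i-y_i$ points in $C_i$.

Give each choice of $T$ the weight $\prod_i\binom{r_i-y_i}R^{-1}$, so that the weights sum to $1$. By \eqref{eq:mecke} and Lemma~\ref{lem:sparse}~{\bf (a)},
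\[
f_G(Y)\le\iint e^{-b-\gamma E}\sum_{\br\in\cO}\prod_{i=1}^k
q_{a_i}(t_i)\binom{r_i-y_i}R^{-1}e^{2\gamma E_i\chi_{a_i}(t_i)}\,dQ\,dT .
\]
Apply \eqref{eq:tensor} and Lemma~\ref{lem:oneclass} with $\xi=2\gamma E_i\le12\gamma a_i$. The sum over $\cO$ is at most
\[
\Phi^*\exp\big(k\eta+3\tau|Q|+3\tau|Y|+\gamma E/4\big)\prod_{i=1}^kz(a_i,s_i).
\]
Since $k\eta\le1/h$ and $|Q|\le b/6$, we conclude that
\begin{equation}\label{eq:master}
f_G(Y)\le\Phi^*e^{1/h+3\tau|Y|}\iint w(T,Q)\,e^{-(\tau b+\gamma E)/2}\,dQ\,dT .
\end{equation}
Part {\bf (a)} now follows from Lemma~\ref{lem:weight}.

Under the assumption of {\bf (b)}, inequality \eqref{eq:master} and Lemma~\ref{lem:weight} give a pair $(T,Q)$ with $\tau b+\gamma E\le7/h$. Then $b=O(1/\ln h)$ and $E=O(1/h)$. In particular $b<6$, so $Q=\emptyset$ and $C$ is a union of cells. Take $V_i:=C_i$ and $V_0:=\Omega\setminus C$. Then $\mu(V_0)=b$ and $\mu^2(L)=E$, and Lemma~\ref{lem:container}~{\bf (c)} gives the last assertion.
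\end{proof}

Part {\bf (a)} allows us to disregard small sets of points and pairs, even though $\Phi^*$ may itself be very small. For $U\subseteq\Omega$ and $L\subseteq\Omega^2$, say that $P$ \emph{avoids} $(U,L)$ if $P\cap U=\emptyset$ and no pair of distinct points of $P$ lies in $L$.

\begin{lem}\label{lem:rare}
For every graph $G$ on $V$ and every $Y\subseteq\Omega$ with $|Y|\le2$,
\[
\Pr\big[G[P\cup Y]\cong F\text{ and $P$ does not avoid }(U,L)\big]\le2\Phi^*\big(\mu(U)+\mu^2(L)\big).
\]
\end{lem}
\begin{proof}
By the union bound and \eqref{eq:mecke}, the probability is at most
\[
\int_Uf_G(Y\cup\{v\})\,d\mu(v)+\int_Lf_G(Y\cup\{v,v'\})\,d\mu^2(v,v').
\]
Now apply Lemma~\ref{lem:global}~{\bf (a)}.
\end{proof}

It remains to combine these lemmas with the extremality of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F=H^{(\bm)}$ with $H$ twin-free, and put $h:=\lceil\ln k+C_0\ln\ln(3k)\rceil$. Then $C_0\ln\ln3\le h\le(C_0+1)\ln(3k)$, and hence
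\[
h^{-601}e^h\ge k\,(\ln 3k)^{C_0-601}(C_0+1)^{-601}.
\]
As $\ln3>1$, a large enough $C_0$ makes $h$ as large as we need and ensures \eqref{eq:standing}. Let $G$ be an extremal graph on $V$, where $n\ge N^3$, and note that $N\ge h$.

\medskip\noindent\emph{Step 1: from copies to samples.}
For a graph $G'$ on $V$ and a set $Y$ of at most two vertices, let $I_{G'}(Y)$ count the induced copies of $F$ in $G'$ that contain $Y$. Put $g_{G'}(Y):=e^{-N}\theta^{N-|Y|}I_{G'}(Y)$. With $Y$ viewed as a set of roots, this is the probability that $G'[P\cup Y]\cong F$ and no two points of $P\cup Y$ share a cell. Apply Lemma~\ref{lem:rare} to the cells of $Y$ and the set of pairs lying in a common cell. Since $2\theta+n\theta^2\le3/N$, we get
\begin{equation}\label{eq:fg}
0\le f_{G'}(Y)-g_{G'}(Y)=o(\Phi^*).
\end{equation}

Choose $\ba^*$ with $\Phi(\ba^*)=\Phi^*$ and $\sum a_i^*=N$. Give the vertices of $V$ independent labels, equal to $i$ with probability $a_i^*/N$, and join them according to $H$. A fixed $N$-set then induces $F$ with probability $N!\,N^{-N}e^N\Phi^*$. As $G$ is extremal,
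\begin{equation}\label{eq:lower}
f_G(\emptyset)\ge g_G(\emptyset)\ge\frac{n(n-1)\cdots(n-N+1)}{n^N}\,\Phi^*\ge(1-1/h)\Phi^*.
\end{equation}

Next we use the standard cloning argument, as in~\cite{CL}. Let $v$ maximize $I_G(\{v\})$. By averaging, $g_G(\{v\})\ge g_G(\emptyset)$. Replacing a vertex $x\ne v$ by a twin of $v$ cannot increase the number of copies of $F$, so $I_G(\{x\})\ge I_G(\{v\})-I_G(\{x,v\})$. Equivalently, $g_G(\{x\})\ge g_G(\{v\})-\theta g_G(\{x,v\})$. By \eqref{eq:fg}, \eqref{eq:lower} and Lemma~\ref{lem:global}~{\bf (a)},
\begin{equation}\label{eq:mindeg}
f_G(\{x\})\ge(1-o(1))\Phi^*\qquad\text{for every }x\in V.
\end{equation}

\medskip\noindent\emph{Step 2: the parts.}
By \eqref{eq:lower} we may take $V_0,\dots,V_k$ and $L$ from Lemma~\ref{lem:global}~{\bf (b)}. From now on $a_i:=\mu(V_i)$ and $\bt:=(|P\cap V_i|)_{i\in[k]}$. Call $P$ \emph{clean} if it avoids $(V_0,L)$. In that case $G[P]$ is $H^{(\bt)}$, with parts $P\cap V_i$. So \eqref{eq:lower} and Lemma~\ref{lem:rare} give
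\begin{equation}\label{eq:Phi}
\Phi(\ba)=\Pr[\bt\in\cO]\ge(1-o(1))\Phi^*.
\end{equation}
By \eqref{eq:tensor} and Lemma~\ref{lem:poisson}~{\bf (c)}, this forces $\sum_{i:a_i<h}(h-a_i)^2\le h$. Thus $a_i\ge h/2$ for all $i$, and $a_i<h-1$ for at most $h$ indices. Consequently
\begin{equation}\label{eq:sum}
\sum_{i=1}^ke^{-a_i}\le ke^{1-h}+he^{-h/2}=o(1).
\end{equation}

\medskip\noindent\emph{Step 3: placing every vertex.}
For $x\in V$ and $\pi\in\{0,1\}^k$, let
\[
W_\pi(x):=\bigcup_{l\in[k]}\{v\in V_l:A_G(x,v)\ne\pi_l\}.
\]
Write $W_i(x)$ for this set when $\pi$ is the $i$-th row of $A_H$. Deleting at most two vertices from $F$ neither removes nor merges twin classes. This has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose that $|Y|\le2$, that $P$ is clean, and that $G[P\cup Y]\cong F$. Then the sets $P\cap V_i$, $i\in[k]$, are nonempty and are the traces on $P$ of the twin classes of $G[P\cup Y]$. If $x\in Y$ lies in the class containing $P\cap V_i$, then $P\cap W_i(x)=\emptyset$.
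\end{itemize}

Fix $x\in V$. If $P$ is clean and $G[P\cup\{x\}]\cong F$, then by $(*)$ there is an $i$ with $P\cap W_i(x)=\emptyset$ and $\bt+\be_i\in\cO$. For a given $i$, these two conditions hold with probability
\[
e^{-\mu(W_i(x))}\sum_{\br\in\cO}q_{a_i'}(r_i-1)\prod_{l\ne i}q_{a_l'}(r_l),
\qquad a_l':=\mu(V_l\setminus W_i(x)).
\]
For every $a\ge0$ we have $\|q_a(\cdot-1)\|\le1+1/(h-1)$. For $a\ge h-1$ this follows from Lemma~\ref{lem:poisson}~{\bf (a)}, and for smaller $a$ it follows from $q_a(j-1)\le q_{h-1}(j-1)$, valid for $j\ge h$. So by \eqref{eq:tensor} the sum above is at most $(1+o(1))\Phi^*$. With \eqref{eq:mindeg} and Lemma~\ref{lem:rare}, this gives
\begin{equation}\label{eq:rows}
\sum_{i=1}^ke^{-\mu(W_i(x))}\ge1-o(1).
\end{equation}

Choose $\pi^*$ to minimize $\mu(W_\pi(x))$ over all $\pi\in\{0,1\}^k$. Then $\alpha_l:=\mu(W_{\pi^*}(x)\cap V_l)\le a_l/2$ for every $l$. The convex function $\alpha\mapsto e^{\alpha/2}(e^{-\alpha}+e^{\alpha-a_l})$ equals $1+e^{-a_l}$ at $0$, and equals $2e^{-a_l/4}\le1$ at $a_l/2$. Hence, by \eqref{eq:sum},
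\begin{align*}
\sum_{\pi\in\{0,1\}^k}e^{-\mu(W_\pi(x))}
&=\prod_{l=1}^k\big(e^{-\alpha_l}+e^{\alpha_l-a_l}\big)\\
&\le\prod_{l=1}^k e^{-\alpha_l/2}(1+e^{-a_l})
=(1+o(1))\,e^{-\mu(W_{\pi^*}(x))/2}.
\end{align*}
The rows of $A_H$ are distinct, so comparison with \eqref{eq:rows} gives $\mu(W_{\pi^*}(x))=o(1)$. The terms with $\pi\ne\pi^*$ therefore sum to $o(1)$, and \eqref{eq:rows} shows that $\pi^*$ is a row of $A_H$. We have found $c(x)\in[k]$ such that
\[
W(x):=W_{c(x)}(x)\quad\text{satisfies}\quad\mu(W(x))=o(1).
\]
If $x\in V_i$ with $i\in[k]$, then $c(x)=i$. Indeed $\mu(W_i(x))\le6$, while for $j\ne i$ the set $W_i(x)\cup W_j(x)$ contains a whole part $V_l$, of measure at least $h/2$.

\medskip\noindent\emph{Step 4: there are no wrong pairs.}
Let $B$ be the graph on $V$ with $A_B(x,y):=A_H(c(x),c(y))$. We claim that $G=B$. Suppose instead that they differ on a pair $Y=\{x,y\}$. Put $i:=c(x)$ and $j:=c(y)$, and obtain $G'$ from $G$ by changing the adjacency of this one pair.

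Call $P$ \emph{good} if it is clean and misses $W(x)$, $W(y)$ and the cells of $x$ and $y$. By Lemma~\ref{lem:rare}, samples that are not good contribute $o(\Phi^*)$ to each of $f_G(Y)$ and $f_B(Y)$.

Suppose that $P$ is good and $G[P\cup Y]\cong F$. By $(*)$, and because the rows of $A_H$ are distinct, $x$ lies in the twin class containing $P\cap V_i$, and $y$ lies in the one containing $P\cap V_j$. Then $A_G(x,y)=A_H(i,j)$, contrary to the choice of $Y$. Hence $f_G(Y)=o(\Phi^*)$.

On the other hand, $G'[P\cup Y]=B[P\cup Y]$ whenever $P$ is good, so $f_{G'}(Y)\ge f_B(Y)-o(\Phi^*)$. If $P$ misses $V_0$ and $\bt+\be_i+\be_j\in\cO$, then $B[P\cup Y]\cong F$. Therefore
\[
f_B(Y)\ge e^{-\mu(V_0)}\sum_{\br\in\cO}\frac{r_i(r_j-\mathbf 1_{i=j})}{a_ia_j}\prod_{l=1}^kq_{a_l}(r_l).
\]
By \eqref{eq:tensor} and Lemma~\ref{lem:poisson}~{\bf (b)}, the vectors $\br$ with $r_i\le a_i/2+1$ or $r_j\le a_j/2+1$ contribute $o(\Phi^*)$ to $\Phi(\ba)$. For all other $\br$ the fraction is at least $1/4$. So \eqref{eq:Phi} gives $f_{G'}(Y)\ge(1/4-o(1))\Phi^*$.

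By \eqref{eq:fg} it follows that $I_{G'}(Y)>I_G(Y)$. The copies of $F$ that do not contain $Y$ are the same in $G$ and $G'$, so this contradicts the extremality of $G$. Thus $G=B$.

Finally, $G$ contains an induced copy of $F$. The sizes of its intersections with the sets $c^{-1}(i)$ form a vector in $\cO$, so it meets each of these sets. Hence $G$ is obtained from this copy by adding twins, and is a blow-up of $F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}

The graph $F=H^{(\bm)}$ has at most $k$ twin classes, and each is a union of parts. So Theorem~\ref{thm:main} applies, and all large extremal graphs are blow-ups of $H$. Pass to a sequence of them in which the proportions of the parts converge to a probability measure $\nu$. Then
\[
i(F)=\frac{N!}{|\Aut(F)|}\,s(F;H^\nu).
\]
For any graph $G$, the density of $F$ in $G^{(t)}$ tends to $N!\,s(F;G)/|\Aut(F)|$ as $t\to\infty$, and this limit is at most $i(F)$. Thus $s(F;G)\le s(F;H^\nu)$, and the bound is approached along our sequence.

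The value $s(F;H^\nu)$ depends only on the total weights of the twin classes of $H$. Each of these weights is positive, since otherwise $s(F;H^\nu)=0$. Spreading each weight evenly over its class gives a measure with full support.

If $H$ is twin-free and $\bm$ is $\Aut(H)$-invariant, then $\cO=\{\bm\}$. The limiting density of $F$ in blow-ups of $H$ with proportions $\nu$ is then $N!\prod_i\nu(i)^{m_i}/m_i!$. By the weighted inequality of arithmetic and geometric means, it is largest at $\nu=\bm/N$. This gives the formula for $i(F)$. \qed

\section{Concluding remarks}

\subsection{The second order term}
Let $h^*(k)$ be the least integer with the following property: if $F$ has $k$ twin classes, each of size at least $h^*(k)$, then all sufficiently large extremal graphs for $F$ are blow-ups of $F$. For $k\ge2$ we have
\[
\ln(k+1)<h^*(k)\le\lceil\ln k+C_0\ln\ln(3k)\rceil .
\]
We made no attempt to optimize $C_0$. Our argument needs a term of order $\ln\ln k$, because the thinner sample must contain $R$ points of every class, and not just one.

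\begin{question}
Is $h^*(k)=\ln k+O(1)$?
\end{question}

\subsection{Small host graphs}
The assumption $n\ge N^3$ was used only to control the errors caused by the positive length of the cells. We do not know whether Theorem~\ref{thm:main} remains true for every $n\ge N$.

\begin{thebibliography}{BEHJ95}

\bibitem[BEHJ95]{BEHJ}
B.~Bollob\'as, Y.~Egawa, A.~Harris, and G.~Jin.
The maximal number of induced $r$-partite subgraphs.
\emph{Graphs Combin.}, 11:1--19, 1995.

\bibitem[BS94]{BS}
J.~I. Brown and A.~Sidorenko.
The inducibility of complete bipartite graphs.
\emph{J. Graph Theory}, 18:629--645, 1994.

\bibitem[CL26]{CL}
W.~Chen and X.~Liu.
Exact extremal constructions for the inducibility of blowup graphs.
arXiv:2606.06202, 2026.

\bibitem[HHN14]{HHN}
H.~Hatami, J.~Hirst, and S.~Norine.
The inducibility of blow-up graphs.
\emph{J. Combin. Theory Ser. B}, 109:196--212, 2014. arXiv:1108.5699.

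\bibitem[Jan98]{Janson}
S.~Janson.
New versions of Suen's correlation inequality.
\emph{Random Structures Algorithms}, 13:467--483, 1998.

\bibitem[KW82]{KW}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without $4$-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem[LP17]{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[LMZ26]{LMZ}
X.~Liu, J.~Ma, and T.~Zhu.
The inducibility of Tur\'an graphs.
arXiv:2601.10548, 2026.

\bibitem[PG75]{PG}
N.~Pippenger and M.~C. Golumbic.
The inducibility of graphs.
\emph{J. Combin. Theory Ser. B}, 19:189--203, 1975.

\end{thebibliography}

\end{document}
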